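\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\J}{\mathsf J}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}

\title{Two Spectra of Singular Radial AKNS Operators:\\ the Sharp Threshold for Local Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

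\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of the $L^2$ potential of a singular radial AKNS operator from the spectra for two real effective angular momenta $0\le\kappa_1<\kappa_2$. We prove that uniqueness holds near the zero potential if and only if $\kappa_2-\kappa_1<2$. When $\kappa_2-\kappa_1=2$, as for the pair $(0,2)$, the differential of the spectral map at zero is injective but its range is not closed. Uniqueness then fails in every $L^2$ neighborhood of zero, and holds for potentials that are small in a weighted norm.
\end{abstract}

\section{Introduction}

The eigenvalues of a radial operator for one angular momentum leave an infinite-dimensional family of potentials undetermined. Norming constants supply the missing information \cite{PT,GR}, but one may try to use a second angular momentum instead. For Schr\"odinger operators, Carlson and Shubin \cite{CS} showed that the joint isospectral sets are locally finite-dimensional when the two momenta differ by an odd integer. Rundell and Sacks \cite{RS} conjectured uniqueness, and Gobin, Gr\'ebert, Helffer and Nicoleau \cite{G1} obtained it near zero for three pairs.

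\medskip\noindent
This paper treats the same question for the operator
\begin{equation}
H_\kappa(V)=\J\frac{d}{dx}-\frac{\kappa}{x}\,\sigma_1+V(x),\qquad V=p\,\sigma_1-q\,\sigma_3,\qquad 0<x<1,
\end{equation}
where
\[
\J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The functions $p,q\in L^2(0,1)$ are real, we write $V=(p,q)$, and $\kappa\ge0$ is a \emph{real} number. At $x=1$ we impose $Z_2(1)=0$. At the origin we keep the solution which behaves like $x^\kappa(1,0)\T$. For integer $\kappa$ these are the boundary conditions of \cite{G2}. The eigenvalues are simple. They are labelled increasingly, so that
\[
\lambda_{\kappa,n}(V)=\pi\bigl(n+\operatorname{sgn}(n)\tfrac\kappa2\bigr)+o(1),\qquad |n|\to\infty .
\]
Given $0\le\kappa_1<\kappa_2$, we put $d=\kappa_2-\kappa_1$ and $\sigma=\kappa_1+\kappa_2$, and define the spectral map
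\[
\cS:L^2(0,1)^2\to\ell^2(\Z)^2,\qquad
\cS(V)=\bigl(\lambda_{\kappa,n}(V)-\lambda_{\kappa,n}(0)\bigr)_{\kappa\in\{\kappa_1,\kappa_2\},\ n\in\Z}\,.
\]

\medskip\noindent
For one integer $\kappa$, Serier \cite{Se} proved that eigenvalues and norming constants determine $V$. The closest work to ours is \cite{G2}. Its main theorem states that $\cS$ is injective near zero for the pairs $(0,1)$, $(1,2)$ and $(0,3)$. For $(0,2)$ it is shown there that the differential is injective, and the closedness of its range is left open. So is the case of non-integer $\kappa$, which arises for the Dirac operator on a disk. The pair $(0,1)$ with the MIT bag condition is treated in \cite{G3}. Our first result decides local uniqueness for every pair.

\begin{thm}[The threshold for local uniqueness]\label{thm:main}
Let $0\le\kappa_1<\kappa_2$ be real.
\begin{enumerate}
\item[(i)] If $d<2$, then $\cS$ is a local real-analytic diffeomorphism at $V=0$, and at every point of a dense open subset of $L^2(0,1)^2$.
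\item[(ii)] If $d\ge2$, every $L^2$ neighborhood of zero contains two distinct potentials with the same two spectra.
\item[(iii)] If $d=2$, there is $\delta>0$ such that $\cS$ is injective on the set where
\[
\|V\|_{L^2}+\int_0^1|V(x)|\,\frac{dx}{x}<\delta .
\]
\end{enumerate}
\end{thm}

\noindent
The second result concerns the differential. We say that $d$ is \emph{even} if $d\in\{2,4,6,\dots\}$.

\begin{thm}[The differential at zero]\label{thm:diff}
Let $S=D\cS(0)$.
\begin{enumerate}
\item[(i)] The kernel of $S$ has finite dimension, at least $\lceil d/2\rceil-1$. It is trivial if and only if $d\le2$.
\item[(ii)] The range of $S$ is closed if and only if $d$ is not even.
\item[(iii)] $S$ is an isomorphism if and only if $d<2$.
\end{enumerate}
\end{thm}

\noindent
These statements contradict the case $(0,3)$ of \cite[Theorems 1.1 and 1.2]{G2}. The argument in \cite[Section 6.4]{G2} finds a one-parameter family of candidates for the kernel and discards it by a numerical integration. An exact index computation shows that the kernel is not trivial; see Remark~\ref{rem:03}.

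\medskip\noindent
We use the splitting of $S$ found in \cite{G2}, Wronskian identities of the kind used in \cite{PT,Se}, the transformation operators of \cite{GR,RS,Se}, and the classical localization of operators with Mellin singularities \cite{Du}. Sections 2 and 3 contain the direct theory for real $\kappa$. In Section 4, a kernel element produces two solutions of wave equations on a triangle, and the interlacing of two Bessel spectra forces them to vanish. The number $2$ enters as in the known fact that the zeros of $J_\nu$ and $J_\mu$ interlace exactly when $0<|\nu-\mu|\le2$ \cite{Pa}. Section 5 computes indices and proves Theorem~\ref{thm:diff}. Section 6 proves Theorem~\ref{thm:main}. Non-uniqueness comes from the Borsuk--Ulam theorem when $d>2$, and from a fold of $\cS$ at high frequency when $d=2$.

\section{Eigenvalue analysis}

We write $a\wedge b=a_1b_2-a_2b_1$ and $e_1=(1,0)\T$. The symbol $\|\cdot\|$ denotes the norm of $L^2$ or $\ell^2$. With $\iota(p,q)=(p,-q)$, conjugation by $\sigma_3$ gives
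\begin{equation}\label{sym}
\lambda_{\kappa,-n}(V)=-\lambda_{\kappa,n}(\iota V).
\end{equation}

\subsection{The unperturbed operator}

Let $\nu=\kappa+\frac12$, and let $\cJ$ and $\cY$ be the columns of
\[
M_\kappa(t)=\sqrt{\frac{\pi t}{2}}\begin{pmatrix}J_{\nu-1}(t)&Y_{\nu-1}(t)\\-J_\nu(t)&-Y_\nu(t)\end{pmatrix}.
\]
Then $\det M_\kappa=1$. We have $\cJ=O(t^\kappa)$ and $\cY=O(t^{-\kappa})$ as $t\to0$, and
\begin{equation}\label{M}
M_\kappa'=\Bigl(\frac\kappa t\sigma_3-\J\Bigr)M_\kappa,\qquad M_\kappa(t)=e^{-(t-\pi\kappa/2)\J}+O(1/t)\quad(t\to\infty).
\end{equation}
The eigenvalues of $H_\kappa(0)$ are $0$ and $\pm j_{\kappa,n}$, where $j_{\kappa,n}$ is the $n$-th positive zero of $J_\nu$. The eigenfunctions for $0$ and $j_{\kappa,n}$ are $x^\kappa e_1$ and $\cJ(j_{\kappa,n}x)$. Set
\[
\Phi_\kappa=c_\kappa+is_\kappa=(\cJ_1+i\cJ_2)^2 .
\]
Then $\cJ\T V\cJ=ps_\kappa-qc_\kappa$ and $\Phi_\kappa'=-2i\Phi_\kappa+2\kappa|\cJ|^2/t$. The expansions of Hankel and McMahon \cite[10.17, 10.21]{DLMF} give, locally uniformly in $\kappa$,
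\begin{align}
\Phi_\kappa(t)&=e^{-2it+i\pi\kappa}\Bigl(1-\frac{i\kappa^2}{t}\Bigr)-\frac{i\kappa}{t}+O(t^{-2}),\label{Phi}\\
j_{\kappa,n}&=\ell_{\kappa,n}-\frac{\kappa(\kappa+1)}{2\ell_{\kappa,n}}+O(n^{-3}),\qquad \ell_{\kappa,n}=\pi\bigl(n+\tfrac\kappa2\bigr).\label{zeros}
\end{align}

\subsection{The regular solution}

The solution of $H_\kappa(V)Z=\lambda Z$ with $x^{-\kappa}Z\to e_1$ is given by the Volterra equation
\[
u(x)=e_1+\int_0^x\operatorname{diag}\bigl(1,(y/x)^{2\kappa}\bigr)\J(V(y)-\lambda)u(y)\,dy,\qquad u=x^{-\kappa}Z .
\]
It is entire in $(\lambda,V)$, and the eigenvalues are the zeros of $Z_2(1,\cdot)$. For real $V$ they are real by Green's formula. They are simple zeros, because $Z\wedge\partial_\lambda Z=-\int_0^x|Z|^2$.

In the half-strip $\Re\lambda\ge1$, $|\Im\lambda|\le1$, we renormalize this solution as $Z=M_\kappa(\lambda x)\alpha(x,\lambda)$, where
\[
\alpha(x)=e_1+\int_0^xB[V]\,\alpha\,dy,\qquad B[V](y)=\J M_\kappa(\lambda y)\T V(y)M_\kappa(\lambda y).
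\]
For functions on the half-strip and for vectors we use the norms
\[
\|F\|_*^2=\sum_{n\ge1}\ \sup_{n\le\Re\lambda\le n+1}|F(\lambda)|^2,\qquad
|a|_t=|a_1|+\min(1,|t|)^{-2\kappa}|a_2| .
\]
The inequalities of Plancherel--P\'olya and Hilbert give
\begin{equation}\label{PP}
\Bigl\|\int_0^1ve^{\pm2i\lambda x}dx\Bigr\|_*+\Bigl\|\int_0^1\frac{|v|\,dx}{1+|\lambda|x}\Bigr\|_*\le C\|v\| .
\end{equation}
Call a function of $t$ \emph{admissible} if it is a combination of $e^{\pm2it}$ up to $O(1/(1+|t|))$. By \eqref{PP}, $\|\int vf(\lambda x)dx\|_*\le C\|v\|$ when $f$ is admissible.

\begin{lemma}\label{lem:alpha}
Uniformly for $x\in(0,1]$ and for complex $V$ in bounded sets,
\[
\bigl\|\,|\alpha-e_1|_{\lambda x}\bigr\|_*+\Bigl\|\frac{|\lambda\partial_\lambda\alpha|_{\lambda x}}{1+|\lambda|x}\Bigr\|_*\le C\|V\| .
\]
\end{lemma}

\begin{proof}
We have $|B[V](y)a|_{\lambda y}\le C|V(y)||a|_{\lambda y}$, and $|a|_t$ is nonincreasing in $|t|$. So the Neumann series converges, $|\alpha|_{\lambda x}$ is bounded, and
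\[
|\alpha-e_1|_{\lambda x}\le\xi(x)+C\int_0^x|V|\,\xi\,dy,\qquad \xi(x)=\Bigl|\int_0^xB[V]e_1\,dy\Bigr|_{\lambda x}.
\]
Since $V$ is symmetric and traceless, the coefficients of $p$ and $q$ in $B[V]e_1$ are admissible. This controls $\xi$ when $|\lambda|x\ge1$. When $|\lambda|x\le1$ we use $\xi\le C\int_0^1|V|(1+|\lambda|y)^{-1}dy$. Hence $\|\xi(x)\|_*\le C\|V\|$, and Minkowski's inequality gives the first bound.

The derivative $\lambda\partial_\lambda\alpha$ solves the same Volterra equation with source $\int_0^x(\lambda\partial_\lambda B[V])\alpha\,dy$. By \eqref{M},
\begin{equation}\label{dB}
\lambda\partial_\lambda B[V]=2\lambda y\,B[\J V]-2\kappa q\,\J M_\kappa\T M_\kappa ,
\end{equation}
where $\J V$ is again symmetric and traceless. After division by $1+|\lambda|x$, the source is bounded by
\[
2\Bigl|\int_0^xB\bigl[\tfrac yx\J V\bigr]e_1\,dy\Bigr|_{\lambda x}+C\int_0^x|V|\Bigl(|\alpha-e_1|_{\lambda y}+\frac1{1+|\lambda|y}\Bigr)dy .
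\]
The same argument now gives the second bound.
\end{proof}

\section{The spectral map and its linearization}

\subsection{Analyticity and decoupling}

\begin{prop}\label{prop:an}
The map $\cS$ is real-analytic, and $D\cS(V)-S$ is compact for every $V$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:alpha}, $V\mapsto Z(1,\cdot)-\cJ$ is analytic for the norm $\|\cdot\|_*$. We apply Rouch\'e's theorem, locally uniformly in complex $V$. For large $n$, $Z_2(1,\cdot)$ has exactly one zero in $|\lambda-j_{\kappa,n}|<\frac12$, its distance to $j_{\kappa,n}$ is bounded in $\ell^2$, and there are no other large positive zeros. Negative zeros are handled by \eqref{sym}. The remaining real zeros stay simple along the segment $[0,V]$, so their number is that of the free case. Thus $\cS$ is locally bounded and has analytic components, and is therefore analytic.

We have $D\lambda_{\kappa,n}(V)v=\int Z_n\T vZ_n$, where $Z_n$ is the normalized eigenfunction. By Lemma~\ref{lem:alpha}, the $Z_n$ are uniformly bounded and their $L^2$ distances to the free eigenfunctions are square summable. So $D\cS(V)-S$ is Hilbert--Schmidt.
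\end{proof}

\noindent
Define
\[
\A_\kappa v=\Bigl(\int_0^1v\,s_\kappa(j_{\kappa,n}x)\,dx\Bigr)_{n\ge1},\qquad
\B_\kappa v=\Bigl(\int_0^1v\,x^{2\kappa}dx,\ \Bigl(\int_0^1v\,c_\kappa(j_{\kappa,n}x)\,dx\Bigr)_{n\ge1}\Bigr),
\]
and put $\A=(\A_{\kappa_1},\A_{\kappa_2})$, $\B=(\B_{\kappa_1},\B_{\kappa_2})$. The differential of $\lambda_{\kappa,\pm n}$ at zero is $\pm(\A_\kappa p)_n-(\B_\kappa q)_n$, times a positive factor which tends to $1$. As in \cite[Section 3.3]{G2}, $S$ is therefore equal to $(p,q)\mapsto(\A p,\B q)$ up to an isomorphism of the target.

\subsection{A trigonometric model}

Let $a\in C[0,1]$, and let $\rho$ be continuous on $(0,\infty)$ with $|\rho(t)|\le C/(1+t)$. Put
\[
\cN(a,\rho)v=\Bigl(\int_0^1v(x)\bigl[a(x)e^{-2\pi inx}+\rho(\pi nx)\bigr]dx\Bigr)_{n\ge1}.
\]
Hilbert's inequality for homogeneous kernels gives $\|\cN(0,\rho)\|\le C\sup_t(t^{1/4}+t^{3/4})|\rho(t)|$. In this norm, $\rho$ is a limit of functions in $C_c^\infty(0,\infty)$. Two consequences are immediate for such functions, and so hold in general:
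\begin{enumerate}
\item[(a)] replacing $\rho(\pi nx)$ by $\rho((\pi n+O(1))x)$ changes $\cN$ by a compact operator;
\item[(b)] for bounded $u$, $\cN(0,\rho)(ue^{\pm2\pi iNx})\to0$ in $\ell^2$ as $N\to\infty$.
\end{enumerate}
Let $a_\kappa(x)=e^{i\pi\kappa(1-x)}$ and $\rho_\kappa(t)=\Phi_\kappa(t)-e^{-2it+i\pi\kappa}$. Modulo compact operators, $\A_\kappa$ is $\Im\cN(a_\kappa,\rho_\kappa)$, and $\B_\kappa$ without its first entry is $\Re\cN(a_\kappa,\rho_\kappa)$. These models are norm continuous in $\kappa$.

\begin{lemma}\label{lem:basis}
The operator $(\A_\kappa,\B_\kappa)$ is an isomorphism. Moreover $\ker\A_\kappa=\Ran\B_\kappa^*$ and $\ker\B_\kappa=\Ran\A_\kappa^*$.
\end{lemma}

\begin{proof}
Write $j_n=j_{\kappa,n}$, and let $c^n,s^n$ be the kernels of the $n$-th entries of $\B_\kappa,\A_\kappa$, with $j_0=0$ and $s^0=0$. Let $Z$ be the free eigenfunction for $\pm j_n$, and put $w=Z\wedge\cJ(\mu x)$. Then $w'=(\pm j_n-\mu)Z\cdot\cJ(\mu x)$. Integrating $(w^2)'$ gives
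\[
\int_0^1\bigl[c^n(x)s_\kappa(\mu x)\mp s^n(x)c_\kappa(\mu x)\bigr]dx=\frac{Z_1(1)^2\,\cJ_2(\mu)^2}{\pm j_n-\mu}\,.
\]
Taking $\mu=j_k$ with $k\ge1$ shows that $c^n\perp s^k$. Differentiating at $\mu=j_k$ shows that $(xs_\kappa'(j_kx))_k$ and $(xc_\kappa'(j_kx))_k$ are biorthogonal to $(c^n)$ and $(s^n)$, up to factors bounded above and below. They are Bessel sequences by \eqref{PP}, and the first one is orthogonal to $c^0\neq0$. Thus $\A_\kappa^*$ and $\B_\kappa^*$ are bounded below and have orthogonal ranges, so $(\A_\kappa,\B_\kappa)$ is onto. Its index is constant in $\kappa$ by continuity of the models. For $\kappa=0$ it is the Fourier isomorphism, so the index is zero.
\end{proof}

\subsection{Even differences}

If $d=2m$, the leading terms of $(\A_{\kappa_2}v)_n$ and $(\A_{\kappa_1}v)_{n+m}$ coincide, and we must go one order further. Put $\ell_n=\ell_{\kappa_2,n}=\ell_{\kappa_1,n+m}$ and
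\[
(\Lambda y)_n=\ell_n(y_{n+1}-y_n).
\]
Note that $\Lambda$ is injective on sequences which tend to zero. Define
\[
\widetilde\A v=\Bigl(\A_{\kappa_1}v,\ \Lambda\bigl((\A_{\kappa_2}v)_n-(\A_{\kappa_1}v)_{n+m}\bigr)_{n\ge1}\Bigr).
\]
Define $\widetilde\B$ in the same way, keeping the entry $(\B_{\kappa_2}v)_0$ as an additional component. If $d$ is not even, put $\widetilde\A=\A$ and $\widetilde\B=\B$. In all cases the kernels are unchanged.

Let $f=\Phi_{\kappa_2}-\Phi_{\kappa_1}$. For even $d$, \eqref{Phi} and the equation for $\Phi_\kappa'$ give
\begin{equation}\label{tf}
tf'(t)=-2d\sigma\,e^{-2it+i\pi\kappa_2}+\tilde\rho(t),\qquad|\tilde\rho(t)|\le C/(1+t).
\end{equation}
By \eqref{zeros}, uniformly in $x$,
\[
\Phi_{\kappa_2}(j_{\kappa_2,n}x)-\Phi_{\kappa_1}(j_{\kappa_1,n+m}x)=f(\ell_nx)+\frac{id(\sigma+1)}{\ell_n}\,x\,a_{\kappa_2}(x)e^{-2\pi inx}+O(n^{-2}).
\]
Apply $\Lambda$, and write $f(\ell_{n+1}x)-f(\ell_nx)$ as the integral of a derivative. By \eqref{tf} and (a), the $\Lambda$-components of $\widetilde\A$ and $\widetilde\B$ are, modulo compact operators, the imaginary and real parts of
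\begin{equation}\label{even}
\cN(\tilde a,\pi\tilde\rho),\qquad \tilde a=-i(e^{-2\pi ix}-1)\,g\,a_{\kappa_2},\qquad g(x)=\frac{d\sigma}{x}-d(\sigma+1)x .
\end{equation}
In particular $\widetilde\A$ and $\widetilde\B$ are bounded. Since $\sigma\ge2$, we have $g(x)+g(1-x)>0$ on $(0,1)$.

\section{Kernel of the differential for $d\le2$}

\begin{prop}\label{prop:inj}
If $d\le2$, then $\A$ is injective.
\end{prop}

\subsection{A wave equation on a triangle}

Let $\Delta=\{0<y<x<1\}$ and $Q=\{P\in H^1(\Delta):P/y\in L^2(\Delta)\}$. On $Q$ consider the symmetric form
\[
\mathfrak l_\kappa(P,\Psi)=\iint_\Delta\Bigl[P_x\Psi_x-P_y\Psi_y+\Bigl(\frac{\kappa(\kappa-1)}{x^2}-\frac{\kappa(\kappa+1)}{y^2}\Bigr)P\Psi\Bigr]-\kappa\int_0^1(P\Psi)(1,y)\,dy .
\]

\begin{lemma}\label{lem:P}
If $\A_\kappa v=0$, there is $P\in Q$ such that $P(x,x)=\int_0^xv$ and
\[
\mathfrak l_\kappa(P,\Psi)=-\int_0^1v(x)\Psi(x,x)\,dx\qquad(\Psi\in Q).
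\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basis}, $v=\B_\kappa^*t$ with $t\in\ell^2$. Put
\[
P(x,y)=t_0\frac{x^\kappa y^{\kappa+1}}{2\kappa+1}-\sum_{n\ge1}\frac{t_n}{j_n}\cJ_1(j_nx)\cJ_2(j_ny).
\]
Each of the families $\cJ_1(j_nx)$ and $\cJ_2(j_nx)$ is orthogonal and bounded in $L^2(0,1)$, and $\cJ_2(t)/t$ is bounded. By \eqref{M}, the series for $P/y$, $P_y$ and $P_x-\kappa P/x$ therefore converge in $L^2$. As $y<x$, the series for $P$ converges in $Q$. Since $(\cJ_1\cJ_2)'=-c_\kappa$, the derivative of $P(x,x)$ is $v$. Each term satisfies
\[
-P_{xx}+\frac{\kappa(\kappa-1)}{x^2}P=-P_{yy}+\frac{\kappa(\kappa+1)}{y^2}P,\qquad P_x(1,y)=\kappa P(1,y).
\]
Integration by parts gives the identity for finite sums and for smooth $\Psi$ vanishing near $y=0$. It extends by density.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:inj}}

In the rest of this section $\kappa=\kappa_1$ and $\gamma=\kappa^2+3\kappa+3$. Introduce the form
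\[
\mathfrak l(P,\Psi)=\iint_\Delta\bigl[P_x\Psi_x-P_y\Psi_y+\gamma(x^{-2}-y^{-2})P\Psi\bigr]-(\kappa+1)\int_0^1(P\Psi)(1,y)\,dy .
\]
Let $\Sigma$ be the sum of the measure $(2\kappa+3)(x^{-2}+y^{-2})\,dx\,dy$ on $\Delta$ and the measure $dy$ on the side $x=1$.

\begin{lemma}\label{lem:gap}
Let $D\in Q$ vanish on the diagonal, and let $F\in L^2(\Sigma)$. If $\mathfrak l(D,\Psi)=\int F\Psi\,d\Sigma$ for all $\Psi\in Q$, then $\int D^2d\Sigma\le\int F^2d\Sigma$.
\end{lemma}

\noindent
We prove this in the next subsection. For $\kappa\le k\le\kappa+2$ we have $(\mathfrak l-\mathfrak l_k)(P,\Psi)=\int\theta P\Psi\,d\Sigma$, where $\theta=k-\kappa-1$ on $x=1$, and
\[
\theta=\frac{(\gamma-k^2+k)x^{-2}+(k^2+k-\gamma)y^{-2}}{(2\kappa+3)(x^{-2}+y^{-2})}\quad\text{in }\Delta .
\]
Since $y<x$, $\theta$ is strictly increasing in $k$. The values at $k=\kappa$ and $k=\kappa+2$ show that $|\theta|\le1$, with strict inequality in $\Delta$. Let $\theta_1<\theta_2$ correspond to $k=\kappa_1,\kappa_2$.

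Suppose that $\A v=0$, and let $P_1,P_2$ be given by Lemma~\ref{lem:P}. They agree on the diagonal, so $\mathfrak l_{\kappa_1}(P_1,P_2)=\mathfrak l_{\kappa_2}(P_2,P_1)$. This means that
\[
\int(\theta_2-\theta_1)P_1P_2\,d\Sigma=0 .
\]
Moreover Lemma~\ref{lem:gap} applies to $D=P_1-P_2$ and $F=\theta_1P_1-\theta_2P_2$. Now
\[
D^2-F^2+2(\theta_2-\theta_1)P_1P_2=(1+\theta_1)(1-\theta_2)D^2+(\theta_2-\theta_1)\bigl[(1+\theta_1)P_1^2+(1-\theta_2)P_2^2\bigr].
\]
The left side has nonpositive integral, and all terms on the right are nonnegative. Hence $P_1=0$ and $v=0$.\qed

\subsection{Proof of Lemma~\ref{lem:gap}}

On $Q_1=\{u\in H^1(0,1):u(0)=0\}$ consider the quadratic forms
\[
\mathfrak a(u)=\int_0^1\Bigl(u'^2+\gamma\frac{u^2}{x^2}\Bigr)-(\kappa+1)u(1)^2,\qquad
\mathfrak w(u)=(2\kappa+3)\int_0^1\frac{u^2}{x^2}+u(1)^2 .
\]
We denote by $E_n(\cdot)$ the $n$-th eigenvalue of a form or a matrix.

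\medskip\noindent\emph{Step 1: interlacing.} We claim that
\begin{equation}\label{inter}
E_n(\mathfrak a+\mathfrak w)<E_{n+1}(\mathfrak a-\mathfrak w),\qquad n\ge1 .
\end{equation}
Write $E=\lambda^2$. The eigenfunctions of $\mathfrak a+\mathfrak w$ are $\sqrt xJ_{\nu+2}(\lambda x)$ with $u'(1)=\kappa u(1)$. Those of $\mathfrak a-\mathfrak w$ are $\sqrt xJ_\nu(\lambda x)$ with $u'(1)=(\kappa+2)u(1)$. Neither form has the eigenvalue $0$. By the recurrence relations, the two eigenvalue equations are
\[
h(E)=\frac1{2\kappa+2}\quad\text{and}\quad h(E)=1+\frac{2\kappa+3}{E},\qquad
h(E)=\frac{J_{\nu+2}(\lambda)}{\lambda J_{\nu+1}(\lambda)}=\sum_{n\ge1}\frac{2}{j_{\kappa+1,n}^2-E}\,.
\]
The function $h$ increases between its poles, $h(-\infty)=0$, and $h(0)=1/(2\kappa+5)$. So the first equation has no negative root and the second has one. Each interval into which the poles divide $(0,\infty)$ contains one root of each equation, and the root of the first equation is the smaller. This proves \eqref{inter}.

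\medskip\noindent\emph{Step 2: matrices.} Let $A$ and $W\ge0$ be real symmetric $L\times L$ matrices with $E_n(A+W)<E_{n+1}(A-W)$ for $n<L$. Put $\langle X,Y\rangle_W=\tr X\T(WY+YW)$. We claim that for each antisymmetric $G$ there is a symmetric $X$ such that
\[
[A,X]=WG+GW,\qquad\|X\|_W\le\|G\|_W .
\]
Let $u_n^\pm$ be orthonormal eigenvectors of $A\pm W$. Let $U\ne0$ lie in the span of the matrices $u_i^-(u_k^+)\T$ with $i>k$. Then $\tr U\T\bigl((A-W)U-U(A+W)\bigr)>0$. In terms of the symmetric and antisymmetric parts of $U$, this reads
\[
2\tr U_a\T[A,U_s]>\|U_s\|_W^2+\|U_a\|_W^2 .
\]
So $U\mapsto[A,U_s]$ is injective. By dimension, it is onto the antisymmetric matrices. If $[A,U_s]=WG+GW$, the left side above is at most $\|U_a\|_W^2+\|G\|_W^2$, and we take $X=U_s$.

\medskip\noindent\emph{Step 3: approximation.} Let $u_n$ be the normalized eigenfunctions of $\mathfrak a$, and $E_n=E_n(\mathfrak a)$. By Bessel asymptotics, $u_n(1)=O(1)$ and $E_n=\pi^2(n+c)^2+O(1)$. Let $\mathfrak w_K$ be $\mathfrak w$ with $x^{-2}$ replaced by $\min(x^{-2},K)$. We claim that the restrictions of $\mathfrak a$ and $\mathfrak w_K$ to the span of $u_1,\dots,u_L$ satisfy the hypothesis of Step 2 when $L$ is large.

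For large $n$ we have $\sum_iu_i(1)^2/|E_i-E_n\pm\sqrt n|<1$. Hence $E_n\pm\sqrt n$ is not an eigenvalue of the restriction of $\mathfrak a+\tau u(1)^2$ for any $|\tau|\le1$. So the $n$-th eigenvalues of the restrictions of $\mathfrak a\pm\mathfrak w_K$ lie within $\sqrt n+CK$ of $E_n$, whatever $L$ is. This gives the hypothesis for $n\ge n(K)$. For the finitely many other $n$, it follows for large $L$ from \eqref{inter}, the inequality $\mathfrak w_K\le\mathfrak w$, and the min-max principle.

Choose such an $L=L(K)\to\infty$. In the basis $(u_n)$, let $W^K$ be the matrix of the restricted $\mathfrak w_K$ and $W$ that of $\mathfrak w$. Then $W^K\to W$ strongly as operators from $Q_1$ to $Q_1^*$.

\medskip\noindent\emph{Step 4: conclusion.} We identify functions on the square with their matrices in the basis $u_i(x)u_k(y)$. The condition $\sum(i^2+k^2)X_{ik}^2<\infty$ means that $X\in H^1$ and that $X/x,X/y\in L^2$. The antisymmetric extension of $D$ satisfies it. For symmetric $X$ satisfying it,
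\[
2\,\mathfrak l(D,X)=\sum_{i,k}(E_i-E_k)D_{ik}X_{ik},\qquad 2\int X^2d\Sigma=\|X\|_W^2=2\sum_k\mathfrak w(Xu_k).
\]
Let $G$ be antisymmetric with finitely many nonzero entries. Put $X_{ik}=(WG+GW)_{ik}/(E_i-E_k)$ for $i\ne k$, and $X_{kk}=0$. Only finitely many rows and columns are involved, and $W$ maps $Q_1$ to $Q_1^*$. Hence $X$ satisfies the condition above.

Let $X^K$ be given by Step 2 for $W^K$. Off the diagonal, each column of $X^K$ converges in $Q_1$ to the corresponding column of $X$. By Fatou's lemma,
\[
2\sum_k\min_{c\in\R}\mathfrak w(Xu_k+cu_k)\le\liminf_{K\to\infty}\|X^K\|_{W^K}^2\le\|G\|_W^2 .
\]
By changing finitely many diagonal entries of $X$, we may thus arrange that $\|X\|_W\le\|G\|_W+\eps$. This does not change $\mathfrak l(D,X)$, so
\[
\int DG\,d\Sigma=\mathfrak l(D,X)=\int FX\,d\Sigma\le\|F\|_{L^2(\Sigma)}\bigl(\|G\|_{L^2(\Sigma)}+\eps\bigr).
\]
Let $\eps\to0$, and then $G\to D$.\qed

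\section{Range and index of the linearized spectral map}

\begin{prop}\label{prop:index}
For every pair, $\widetilde\A$ and $\widetilde\B$ are Fredholm operators, and
\[
\ind\widetilde\B=-\ind\widetilde\A=\lceil d/2\rceil-1 .
\]
\end{prop}

\subsection{Mellin symbols}

Let $h$ be admissible. On $L^2(0,\infty)$, the operator $u\mapsto\int_0^\infty u(x)h(\lambda x)\,dx$ is bounded below if the Mellin transform $\hat h(z)=\int_0^\infty h(t)t^zdt$ is bounded away from zero on $\Re z=-\frac12$.

\begin{lemma}\label{lem:mellin}
This holds for $h=\Im f$ and $h=\Re f$ if $d$ is not even. It holds for $h=\Im(tf')$ and $h=\Re(tf')$ if $d$ is even.
\end{lemma}

\begin{proof}
Let $z=-\frac12+2i\tau$. The Weber--Schafheitlin integral \cite[10.22.57]{DLMF} and the relation $s_\kappa'=-2c_\kappa$ give
\[
\hat s_\kappa=-\frac{\sqrt\pi}2\,\frac{\Gamma(\frac14-i\tau)}{\Gamma(\frac34-i\tau)}\,\frac{\Gamma(\kappa+\frac34+i\tau)}{\Gamma(\kappa+\frac14-i\tau)},\qquad
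\hat c_\kappa=\frac{\sqrt\pi}2\,\frac{\Gamma(\frac34-i\tau)}{\Gamma(\frac14-i\tau)}\,\frac{\Gamma(\kappa+\frac14+i\tau)}{\Gamma(\kappa+\frac34-i\tau)}\,.
\]
Both are bounded above and below. If $r=\hat s_{\kappa_2}/\hat s_{\kappa_1}$, then $\hat c_{\kappa_2}/\hat c_{\kappa_1}=1/\bar r$. The integral formula for $\Gamma'/\Gamma$ gives
\[
\partial_\kappa\log|\hat s_\kappa|=\int_0^\infty\frac{e^{-\kappa t}\cos\tau t}{2\cosh(t/4)}\,dt .
\]
This is positive, because $e^{-\kappa|t|}$ is positive definite and $1/\cosh$ has a positive Fourier transform. So $|r|>1$ for all $\tau$. By Stirling's formula,
\[
r=e^{\pm i\pi d}\Bigl(1+\frac{d\sigma}{i\tau}+O(\tau^{-2})\Bigr),\qquad\tau\to\pm\infty .
\]
Hence $r-1$ is bounded away from zero if $d$ is not even, and $(z+1)(r-1)$ is if $d$ is even. Finally, applying $t\,d/dt$ multiplies the Mellin transform by $-(z+1)$.
\end{proof}

\subsection{The semi-Fredholm property}

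We show that if real functions $v_k$ tend weakly to zero and $\widetilde\A v_k\to0$, then $v_k\to0$. This implies that $\widetilde\A$ has closed range and finite-dimensional kernel. The proof for $\widetilde\B$ is the same, since $\Re\cN(a,\rho)=\Im\cN(ia,i\rho)$.

We know that $\Im\cN(a,\rho)v_k\to0$ for two amplitudes: $a_{\kappa_1}$, and $a_*$, which is $a_{\kappa_2}$ or, for even $d$, $\tilde a$.

\medskip\noindent\emph{The interior.} Take second differences in $n$ and use (a). We get $\Im\cN(a,0)u_k\to0$ for $u_k=\sin^2(\pi x)v_k$. Let $P_+$ be the projection onto the modes $e^{2\pi inx}$ with $n\ge1$, and put $a^\sharp(x)=\overline{a(1-x)}$. Then
\[
P_+\bigl(au_k-a^\sharp u_k(1-\cdot)\bigr)\to0\qquad\text{for }a=a_{\kappa_1},\ a_* .
\]
The determinant $a_{\kappa_1}a_*^\sharp-a_*a_{\kappa_1}^\sharp$ has modulus $2|\sin(\pi d/2)|$ if $d$ is not even, and $2\sin(\pi x)\,(g(x)+g(1-x))$ if $d$ is even. It does not vanish on $(0,1)$. The commutator of $P_+$ with a function in $C_c(0,1)$ is compact, so we can solve the system and obtain $P_+(\phi u_k)\to0$ for all $\phi\in C_c(0,1)$. As $u_k$ is real and tends weakly to zero, $v_k\to0$ in $L^2_{\rm loc}(0,1)$.

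\medskip\noindent\emph{The endpoints.} We can now write $v_k(x)=v_k^0(x)+v_k^1(1-x)+o(1)$, with $v_k^0$ and $v_k^1$ supported in $[0,\delta_k]$ and $\delta_k\to0$. Then $\cN(a,\rho)v_k=(F_k(\pi n))_n+o(1)$, where
\[
F_k(\lambda)=\int v_k^0(x)\bigl[a(0)e^{-2i\lambda x}+\rho(\lambda x)\bigr]dx+a(1)\int v_k^1(x)e^{2i\lambda x}dx .
\]
If $\rho\in C_c^\infty(0,\infty)$, then $\|F_k'\|_{L^2(0,\infty)}=O(\delta_k)$. So $F_k$ differs by $o(1)$ in $L^2(0,\infty)$ from the step function with values $F_k(\pi n)$. By approximation this holds for every $\rho$. Therefore $\Im F_k\to0$ in $L^2(0,\infty)$ for both amplitudes.

If $d$ is not even, $a(1)=1$ in both relations, and subtraction gives $\int v_k^0\,\Im f(\lambda x)\,dx\to0$. If $d$ is even, $\tilde a(1)=0$ and $\tilde a(0)e^{-2it}+\pi\tilde\rho(t)=\pi tf'(t)$. In both cases Lemma~\ref{lem:mellin} gives $v_k^0\to0$. The relation for $a_{\kappa_1}$ then gives $v_k^1\to0$.

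\subsection{Computation of the index}

The index is constant along a norm continuous path of semi-Fredholm operators. Using the models, we deform $\kappa_1$ to $0$. If $2m<d<2m+2$, we also deform $d$ to $2m+1$. If $d$ is even, we keep $d$ fixed and then deform $g$ linearly to $d^2/x$; the preceding proof applies along this path. The last deformation amounts to replacing $j_{d,n}$ by $\ell_{d,n}$. For odd $d$, this replacement is a compact perturbation.

Let $C_av(x)=x^a\int_x^1v(y)y^{-a-1}dy$, and for $e=1,2$ put
\[
T_e=\prod_{k=0}^{d-1}\bigl(I-(4k+2)C_{2k+e-1}\bigr).
\]
These are Serier's transformation operators. They satisfy (\cite{Se}; see \cite[Section 5.3]{G2})
\[
\int_0^1v\,s_d(\lambda x)=(-1)^{d+1}\int_0^1T_1v\,\sin2\lambda x,\qquad
\int_0^1v\,c_d(\lambda x)=(-1)^{d}\int_0^1T_2v\,\cos2\lambda x .
\]
In the variable $-\log x$, $C_a$ is a Wiener--Hopf operator with symbol $1/(a-z)$ on $\Re z=-\frac12$. The symbol of $T_e$ is
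\[
T_e(z)=\prod_{k=0}^{d-1}\frac{\zeta+2k+1}{\zeta-2k-1},\qquad\zeta=z+2-e .
\]
It has modulus $1$ only if $\Re\zeta=0$. So the $d$ zeros of $T_e+1$ and the $d-1$ zeros of $T_e-1$ lie on $\Re z=-1$ when $e=1$, and on $\Re z=0$ when $e=2$.

We use the Wiener--Hopf index theorem \cite{GF} in the following form. Consider on $L^2(0,\frac12)$ a nonzero constant plus a combination of the $C_a$, $a\ge0$. If its symbol does not vanish on $\Re z=-\frac12$, it is Fredholm, and its index is minus the number of zeros of the symbol in $\Re z<-\frac12$. We also use that $\phi\,C_a$ is compact if $\phi$ is continuous and $\phi(0)=0$.

Since $\A_0$ and $\B_0$ are onto, we may restrict the second components of $\widetilde\A$ and $\widetilde\B$ to $\ker\A_0$ and $\ker\B_0$. These are the spaces of functions that are even, respectively odd, about $\frac12$, and we identify them with $L^2(0,\frac12)$. They have the orthogonal bases $\sin(2k+1)\pi x$ and $\cos(2k+1)\pi x$, $k\ge0$. In the case of $\widetilde\B$, the additional functional $(\B_dv)_0$ lowers the index by one.

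\medskip\noindent\emph{The case $d=2m+1$.} The data are the coefficients of $T_ev$ in these bases, except for the first $m+1$. They depend only on $T_ev(x)\pm T_ev(1-x)$, with the sign of the parity of $v$. On $(0,\frac12)$ this is $(T_e+I)v$ modulo a compact operator. The latter has index $-d$ for $e=1$ and $0$ for $e=2$. Hence
\[
\ind\widetilde\A=-d+(m+1)=-m,\qquad\ind\widetilde\B=0+(m+1)-1=m .
\]

\noindent\emph{The case $d=2m$.} We must apply $\Lambda$ to the coefficients of $(T_e-I)v$ along $\sin2\pi kx$ or $\cos2\pi kx$, $k\ge m+1$. After an integration by parts, the result consists of the coefficients of
\[
w=\bigl(\sin(\pi x)\,(T_e-I)v\bigr)'
\]
in the above bases, except for the first $m+1$, with factors bounded above and below. Now $(x\partial_x+1)C_a=(a+1)C_a-I$. So $R_e=(x\partial_x+1)(T_e-I)$ equals $2d^2$ plus a combination of the $C_a$, and its symbol is $(z+1)(T_e(z)-1)$. On $(0,\frac12)$, modulo a compact operator,
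\[
w(x)\pm w(1-x)=\frac{\sin\pi x}{x(1-x)}\,R_ev .
\]
The index of $R_e$ is $-d$ for $e=1$ and $-1$ for $e=2$. Hence
\[
\ind\widetilde\A=-d+(m+1)=1-m,\qquad\ind\widetilde\B=-1+(m+1)-1=m-1 .
\]
This proves Proposition~\ref{prop:index}.\qed

\begin{rem}\label{rem:03}
For the pair $(0,3)$ no deformation is needed, and
\[
T_2(z)+1=\frac{2z(z^2+23)}{(z-1)(z-3)(z-5)}
\]
has no zero in $\Re z\le-\frac12$. Two basis functions are missing and one functional is added, so $\ind\B=1$ and $\ker S\ne\{0\}$. The zeros $0,\pm i\sqrt{23}$ match the indicial roots $-1,\,-1\pm i\sqrt{23}$ found in \cite[Section 6.4]{G2} for the derivative of a kernel element.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:diff}}

Proposition~\ref{prop:index} shows that $\ker S$ is finite-dimensional, that $\dim\ker\B\ge\lceil d/2\rceil-1$, and that the range is closed when $d$ is not even.

Let $d\le2$. Then $\widetilde\A$ is injective and has index zero, so it is onto. Thus $\Ran\A$ contains all finitely supported sequences, and $\A^*$ is injective. By Lemma~\ref{lem:basis},
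\[
\ker\B=\Ran\A_{\kappa_1}^*\cap\Ran\A_{\kappa_2}^*=\{0\}.
\]
So $S$ is injective. It is an isomorphism if $d<2$.

Finally let $d=2m$. The pairs $(y,y')\in\ell^2\times\ell^2$ with $\Lambda(y_n'-y_{n+m})_n\in\ell^2$ form a dense proper subspace. It contains $\Ran\A$ with finite codimension, because $\widetilde\A$ is Fredholm. If $\Ran\A$ were closed, this subspace would be closed, which is impossible.\qed

\section{Uniqueness and non-uniqueness near zero}

Theorem~\ref{thm:main}(i) at $V=0$ follows from Theorem~\ref{thm:diff} and the inverse function theorem. For any $V$, Proposition~\ref{prop:an} and the analytic Fredholm theorem show that $D\cS(sV)$ is invertible for all real $s$ outside a discrete set. So the open set where $D\cS$ is invertible is dense, and (i) is proved.

\subsection{A Wronskian for even differences}

Let $d=2m$. Let $Z^{(1)}=M_{\kappa_1}\alpha$ and $Z^{(2)}=M_{\kappa_2}\beta$ be the two regular solutions, and put
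\[
\Omega(\lambda,\mu;V)=(-1)^mZ^{(1)}(1,\lambda)\wedge Z^{(2)}(1,\mu)=\alpha(1,\lambda)\wedge\Theta\,\beta(1,\mu),
\]
where $\Theta=(-1)^mM_{\kappa_1}(\lambda)^{-1}M_{\kappa_2}(\mu)$. If $\lambda$ is an eigenvalue of $H_{\kappa_1}(V)$, then $\Omega=0$ exactly when $\mu$ is an eigenvalue of $H_{\kappa_2}(V)$. By \eqref{M}, $\Theta(\lambda,\lambda)-I$ and its derivative are $O(1/\lambda)$. Also, for $|\lambda-\mu|\le1$ and uniformly for complex $V$ in bounded sets,
\begin{equation}\label{dOmega}
\partial_\mu\Omega=-\alpha\cdot\beta+\alpha\wedge\partial_\mu\beta+O\bigl(|\lambda-\mu|+1/|\lambda|\bigr).
\end{equation}
Write $\Omega^\circ=\Omega-\Omega|_{V=0}$.

\begin{lemma}\label{lem:wr}
For complex $V$ in bounded sets,
\[
\Bigl\|\lambda\frac{d}{d\lambda}\Omega^\circ(\lambda,\lambda;V)\Bigr\|_*\le C\|V\|,\qquad
|\Omega^\circ(\lambda,\lambda;V)|\le\frac{C}{|\lambda|}\Bigl(\|V\|+\int_0^1|V|\,\frac{dx}x\Bigr).
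\]
\end{lemma}

\begin{proof}
The contribution of $\Theta-I$ obeys both bounds by Lemma~\ref{lem:alpha}. The remaining term is
\[
\alpha\wedge\beta\,(1,\lambda)=\int_0^1\alpha\T\mathcal E\beta\,dx,\qquad
\mathcal E=M_{\kappa_2}\T VM_{\kappa_2}-M_{\kappa_1}\T VM_{\kappa_1},
\]
with the matrices evaluated at $t=\lambda x$. Measure vectors $a$ and $b$ in the norms $|\cdot|_t$ for $\kappa_1$ and $\kappa_2$ respectively. Then
\[
(1+|t|)\,|a\T\mathcal Eb|+|a\T(\lambda\partial_\lambda\mathcal E)b|\le C|V||a|_t|b|_t .
\]
For $|t|\ge1$ this follows from $M_{\kappa_2}=(-1)^mM_{\kappa_1}+O(1/t)$ and \eqref{dB}. For $|t|\le1$ it follows from the bounds on $\cJ$ and $\cY$. This gives the second estimate.

For the first, differentiate under the integral and write $\alpha=e_1+(\alpha-e_1)$, and likewise for $\beta$. Lemma~\ref{lem:alpha} bounds every term except $\int e_1\T(\lambda\partial_\lambda\mathcal E)e_1\,dx$. In that term the coefficients of $p$ and $q$ are admissible, as in \eqref{tf}.
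\end{proof}

\noindent
For bounded sequences $\eta$ and $\eps$, introduce the nodes
\[
\lambda_n=j_{\kappa_1,n}+\eta_n,\qquad\mu_n=j_{\kappa_2,n}+\eta_{n+m}+\eps_n/\ell_n,
\]
and define
\[
\mathcal W(V;\eta,\eps)=\Lambda\bigl(\Omega^\circ(\lambda_{n+m},\mu_n;V)\bigr)_{n\ge1}.
\]
Split $\Omega^\circ(\lambda_{n+m},\mu_n)$ into $\Omega^\circ(\lambda_{n+m},\lambda_{n+m})$ and an integral of $\partial_\mu\Omega^\circ$ over a segment of length $O(1/n)$. Lemmas~\ref{lem:wr} and~\ref{lem:alpha} then give
\begin{equation}\label{W}
\|\mathcal W(V;\eta,\eps)\|\le C\|V\| .
\end{equation}
This holds for complex $V$, $\eta$, $\eps$ with $\|V\|\le1$, $|\eta_n|\le\frac14$ and $|\eps_n|\le\ell_n/4$, and $C$ depends only on a bound for $\|\eps\|_\infty$. So $\mathcal W$ is analytic, and Cauchy's estimates bound its derivatives.

At $\eta=\eps=0$ the matrix $\Theta$ is upper triangular. Its diagonal entries are $1+O(n^{-2})$, since $\Phi_\kappa(j_{\kappa,n})=1+O(n^{-2})$. The differential of $\Omega$ at $V=0$ is therefore
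\begin{equation}\label{DW}
\Theta_{22}\,(\A_{\kappa_2}p-\B_{\kappa_2}q)_n-\Theta_{11}\,(\A_{\kappa_1}p-\B_{\kappa_1}q)_{n+m}.
\end{equation}
Thus $D_V\mathcal W(0;0,0)$ agrees with the $\Lambda$-component of $\widetilde\A p-\widetilde\B q$ modulo a compact operator.

\subsection{Non-uniqueness for $d>2$}

If $d$ is not even, let $\mathcal G(V)$ be the part of $\cS(V)$ with indices $n\ge1$. If $d=2m$, replace its $\kappa_2$-component by $\mathcal W(V;0,0)$. In both cases $\mathcal G$ is analytic near $0$ and $\mathcal G(0)=0$. By Proposition~\ref{prop:index}, $\partial_p\mathcal G(0)$ and $\partial_q\mathcal G(0)$ are Fredholm. The two entries with $n=0$ are absent, so
\[
\ind\partial_q\mathcal G(0)=\ind\widetilde\B+2\ge3 .
\]
Let $\Pi$ delete the entries $n\le n_0$ of the second component and the entries $n\le n_0+m$ of the first, with $m=0$ if $d$ is not even. Let $r$ be the number of deleted entries. For large $n_0$, both $\Pi\partial_p\mathcal G(0)$ and $\Pi\partial_q\mathcal G(0)$ are onto. Hence near zero,
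\[
\mathcal M=\{V:\ \Pi\mathcal G(V)=\Pi\mathcal G(\iota V)=0\}
\]
is a finite-dimensional manifold. Its tangent space at zero is $K_p\oplus K_q$, where $K_p$ and $K_q$ are the kernels of these two operators, and $\dim K_q\ge r+3$. On $\mathcal M$, the eigenvalues $\lambda_{\kappa,\pm n}$ take their free values whenever the entry $(\kappa,n)$, $n\ge1$, is not deleted.

Write $\mathcal M$ as a graph over its tangent space, with values in the orthogonal complement. For small $q\in K_q$, let $V(q)$ be the point above $(0,q)$. Since $\iota$ is an isometry which preserves $\mathcal M$, we have $V(-q)=\iota V(q)$. Consider
\[
q\longmapsto\bigl(\lambda_{\kappa,n}(V(q))-\lambda_{\kappa,n}(V(-q))\bigr)\in\R^{r+2},
\]
where $(\kappa,n)$ runs over the deleted entries and the two entries with $n=0$. This map is continuous and odd. By the Borsuk--Ulam theorem it has a zero on every small sphere of $K_q$. At such a zero, $V(q)\ne V(-q)$, and the two potentials have the same eigenvalues for $n\ge0$. By \eqref{sym} they also have the same eigenvalues for $n<0$. This proves Theorem~\ref{thm:main}(ii) for $d>2$.

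\subsection{Uniqueness in the weighted class for $d=2$}

Let $V$ lie in the set of Theorem~\ref{thm:main}(iii). Define $\eta$ and $\eps$ by taking the positive eigenvalues of $V$ as the nodes $\lambda_n,\mu_n$. Proposition~\ref{prop:an} gives $\|\eta\|_\infty\le C\delta$ and $|\eps_n|\le Cn\delta$. For large $n$, \eqref{dOmega} and the equation $\Omega(\lambda_{n+1},\mu_n;V)=0$ give
\[
\mu_n-\lambda_{n+1}=\Omega(\lambda_{n+1},\lambda_{n+1};V)\bigl(1+O(\delta+1/n)\bigr).
\]
By Lemma~\ref{lem:wr}, the first factor on the right differs by $O(\delta/n)$ from its value in the free case, which is $O(1/n)$. Comparing with the same formula for $V=0$, we get $|\eps_n|\le C(\delta+1/n)$. Together with $|\eps_n|\le Cn\delta$, this gives $\|\eps\|_\infty\le C\sqrt\delta$. The same holds for the sequences $\eta',\eps'$ attached to $\iota V$.

Now let $\widetilde V$ have the same spectra as $V$, with $\|\widetilde V\|<\delta$. The map
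\[
U\longmapsto\Bigl(\bigl(\lambda_{\kappa_1,n}(U)-\lambda_{\kappa_1,n}(0)\bigr)_{n\in\Z},\ \lambda_{\kappa_2,0}(U),\ \mathcal W(U;\eta,\eps),\ \mathcal W(\iota U;\eta',\eps')\Bigr)
\]
takes the same value at $V$ and $\widetilde V$. When $U$ and the four sequences are zero, its differential is Fredholm, and by \eqref{DW} it has the same kernel as $S$. So it is bounded below. By \eqref{W}, the differential on the ball $\|U\|<\delta$ is within $C\sqrt\delta$ of this operator. For small $\delta$, the mean value inequality gives $V=\widetilde V$. This proves (iii).

\subsection{Non-uniqueness in $L^2$ for $d=2$}

We take $q=0$. The spectra are then symmetric, and only positive eigenvalues matter.

\medskip\noindent\emph{Step 1: reduction.} By Lemma~\ref{lem:basis}, the small $p$ for which $H_{\kappa_1}$ has the free spectrum form a manifold. It has an analytic chart $p(t)=2\B_{\kappa_1}^*t+O(\|t\|^2)$, $t\in\ell^2$. For finitely supported $\eps$, put
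\[
F(t;\eps)=-\Lambda\Bigl(\Omega\bigl(j_{\kappa_1,n+1},\,j_{\kappa_2,n}+\eps_n/\ell_n;\,p(t)\bigr)\Bigr)_{n\ge1}.
\]
If $t$ and $\sup|\eps_n|/\ell_n$ are small and $F(t;\eps)=0$, then $\lambda_{\kappa_2,n}(p(t))=j_{\kappa_2,n}+\eps_n/\ell_n$ for all $n\ge1$. It is therefore enough to find two arbitrarily small solutions $t$ for the same $\eps$. By \eqref{DW} and Propositions~\ref{prop:inj} and~\ref{prop:index}, $D_tF(0;0)$ is an isomorphism.

\medskip\noindent\emph{Step 2: a limit at high frequency.} Relabel $t_{N+1+n}$, $F_{N+n}$ and $\eps_{N+n}$ by the index $n$. All sequences then become elements of $\ell^2(\Z)$. Let $L_N$ be the relabelled $D_tF(0;0)$; the norms of $L_N$ and $L_N^{-1}$ do not depend on $N$.

Identify $t$ with $\sum t_ne^{2\pi inx}$, and put $(\nabla t)_n=t_{n+1}-t_n$. Let $\chi$ be the self-adjoint operator on $\ell^2(\Z)$ of multiplication by
\[
\chi(x)=\frac{g(x)+g(1-x)}2=\chi_0+\sigma\frac{(1-2x)^2}{x(1-x)},\qquad\chi_0=3\sigma-1>0 .
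\]
The operator $\nabla\chi$ is bounded and invertible. In particular $\|\chi^{-1}y\|\le C\|\nabla y\|$.

Put $\omega_n=\Re\bigl(a_{\kappa_2}e^{-2\pi i(N+n)x}\bigr)$. For finitely supported $t$, $2\B_{\kappa_1}^*t=2\sum t_k\omega_k+o(1)$ in $L^2$ as $N\to\infty$. By \eqref{even} and (b), $L_Nt$ converges in $\ell^2$ to the sequence
\[
\Re\sum_kt_k\int_0^1(e^{-2\pi ix}-1)g(x)e^{-2\pi i(n-k)x}dx=(\nabla\chi t)_n .
\]
Hence $L_N^{-1}\to(\nabla\chi)^{-1}$ strongly.

Next let $\eps$ range over a bounded set of sequences with a fixed finite support. Its effect on $\Omega$ is $\eps_n/\ell_{N+n}$ times an average of $\partial_\mu\Omega$. By \eqref{dOmega}, this average tends to $-1$ at $p=0$. Up to $o(1)\|p\|$, its differential in $p$ is that of $-\alpha_1-\beta_1+\partial_\mu\beta_2$. The first term of the Neumann series shows that this is
\[
2\int_0^1(1-x)\,\omega_n\,p\,dx+o(1)\|p\| .
\]
Since $\int_0^1(1-x)\cos2\pi kx\,dx=\frac12\delta_{k0}$, property (b) shows that for $p=2\B_{\kappa_1}^*t$ it equals $t_n+o(1)\|t\|$. We conclude that
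\[
F(0;\eps)\to\nabla\eps,\qquad\partial_\eps F(0;\eps)\to\nabla,\qquad D_tF(0;\eps)-L_N\to-\nabla\circ\eps ,
\]
all in norm, where $\eps$ acts by termwise multiplication.

Put $\mathcal F=L_N^{-1}F$, extended by $\mathcal F_n=t_n$ for $n<-N-1$. By \eqref{W} and Cauchy's estimates, for small $t$ and $\|\eps\|_\infty\le\chi_0+1$,
\begin{equation}\label{model}
\begin{aligned}
\mathcal F(t;\eps)&=t+\chi^{-1}(\eps-\eps t)+O(\|t\|^2)+o(1),\\
D_t\mathcal F&=I-\chi^{-1}\eps+O(\|t\|)+o(1),\qquad\partial_\eps\mathcal F=\chi^{-1}+O(\|t\|)+o(1).
\end{aligned}
\end{equation}
The last operator acts on sequences with the given support, and its error terms are measured from $\ell^\infty$ to $\ell^2$. The constants in $O(\cdot)$ depend neither on $N$ nor on the support.

\medskip\noindent\emph{Step 3: a weakly bound state.} For small $h>0$, let $b_n=c_0h^2(1-h|n|)_+$, where $c_0>0$ is a small constant. We have
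\[
\langle(\chi-\chi_0)t,t\rangle\ge c\sum_k|t_k+t_{k+1}|^2 .
\]
If $t_0=0$, then $|t_n|^2\le|n|\sum_k|t_k+t_{k+1}|^2$. Since $\sum|n|b_n\le c_0$, it follows that $\chi-b\ge\chi_0$ on a subspace of codimension one.

Now test $\chi-b-\chi_0$ on the normalized indicator function of $|x-\frac12|<c_1h$. The result is at most $Cc_1^2h^2-cc_0c_1h^2$. For small $c_1$ this is at most $-c'h^2$. So $\chi-b$ has a simple eigenvalue $E_0=\chi_0-\gamma$ with $\gamma\asymp h^2$. If $\psi$ is its real normalized eigenvector, then $\chi-b\ge\chi_0$ on $\psi^\perp$. Finally put $\tau=\chi^{-1}b$, so that
\[
\|\tau\|\le C\|\nabla b\|\le Ch^{5/2}.
\]

\noindent\emph{Step 4: the fold.} Let $\varphi_n=(1-|n|/R)_+$. As $R\to\infty$, $\varphi\to1$ pointwise and $\|\chi^{-1}\varphi\|\to0$. We choose $h$ small, then $R$ large, then $N$ large, so that all terms which tend to zero with $1/R$ or $1/N$ are less than $h^5$. For $|E-E_0|\le\gamma/2$ and $0\le\xi\le h^5$, we solve $\mathcal F(t;\eps)=0$ with
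\[
t=-\tau+\xi\psi+t',\qquad\eps=\varphi\,(E+b-E\tau+\zeta\psi).
\]
The unknowns $(t',\zeta)\in\psi^\perp\times\R$ lie in the ball of radius $h^{9/4}$. At its center, \eqref{model} gives
\[
\mathcal F=\chi^{-1}\bigl((b-E\tau)\tau\bigr)+O(h^5)=O(h^{9/2}).
\]
Put $\mathcal H=\chi-b-E\varphi$. Throughout the ball, the differential of $\mathcal F$ in $(t',\zeta)$ is within $O(h^{9/4})$ of
\[
\mathcal L(t',\zeta)=\chi^{-1}(\mathcal Ht'+\zeta\psi).
\]
Since $\varphi\le1$, we have $\mathcal H\ge\gamma/2$ on $\psi^\perp$. Also $\mathcal H\psi=(E_0-E)\psi+O(h^5)$.

To solve $\mathcal L(t',\zeta)=y$, write $t'=y-\langle y,\psi\rangle\psi+u$. The equation becomes $\mathcal Hu+\zeta\psi=y'$, with $\|y'\|\le C\|y\|$. Projecting onto $\psi^\perp$ and onto $\psi$, we see that $\mathcal L$ is invertible and that
\begin{equation}\label{L}
h^2\|t'\|+|\zeta|\le C\|\mathcal L(t',\zeta)\| .
\end{equation}
Since $h^{-2}h^{9/4}\ll1$ and $h^{-2}h^{9/2}\ll h^{9/4}$, the contraction principle gives a unique solution $(t',\zeta)$ in the ball. It is a $C^1$ function of $(\xi,E)$. Differentiating in $\xi$, we get
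\[
\mathcal L\bigl(\partial_\xi t',\ \partial_\xi\zeta+E_0-E\bigr)=O(h^{9/4})\bigl(1+\|\partial_\xi t'\|+|\partial_\xi\zeta|\bigr).
\]
By \eqref{L}, this yields
\[
\partial_\xi\zeta=E-E_0+O(h^{9/4}).
\]
As $\gamma\asymp h^2$, the difference $\zeta(h^5,E)-\zeta(0,E)$ is negative at $E=E_0-\gamma/2$ and positive at $E=E_0+\gamma/2$. It therefore vanishes for some $E$. For that $E$, the values $\xi=0$ and $\xi=h^5$ give the same $\eps$ and two distinct solutions $t$, of norm $O(h^{9/4})$. By Step 1, the corresponding potentials have the same two spectra. Since $h$ is arbitrarily small, the proof of Theorem~\ref{thm:main} is complete.\qed

\subsection{Open problems}

For $d<2$, our results are local: we have not decided whether $\cS$ is injective on all of $L^2(0,1)^2$. For $d>2$, we do not know whether the lower bound for $\dim\ker S$ in Theorem~\ref{thm:diff} is always an equality.

\end{document}
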